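\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label={(\arabic*)},leftmargin=*}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{quest*}{Question}
\newtheorem*{convs*}{Conventions}

\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
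\newcommand{\QF}{\mathrm{Q}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Spf}{\mathrm{Sp}^{\mathrm{f}}}
\newcommand{\Catp}{\mathrm{Cat}^{\mathrm{p}}_\infty}
\newcommand{\Catex}{\mathrm{Cat}^{\mathrm{ex}}_\infty}
\newcommand{\Eone}{\mathbf{E}_1}
\newcommand{\Einf}{\mathbf{E}_\infty}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Pn}{Pn}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\BAut}{BAut}
\DeclareMathOperator*{\colim}{colim}

\title{Chromatic Purity in Quadratic L-Theory via Nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Levin's chromatic purity theorem for the quadratic $\LL$-theory of $\Eone$-rings with anti-involution at the prime $2$. We filter a quadratic Poincar\'e structure by the skeleta of $\RP^\infty$. The $\LL$-theory of each stage is a module over an $\Einf$-ring in which the class of the $E_8$-lattice divides a nonzero integer. The nilpotence theorem of Mathew--Naumann--Noel then settles all positive heights, and Lagrange's four-square theorem settles height $0$. The argument needs no additive Hermitian $\mathrm K$-theory, no vanishing theorem for algebraic $\mathrm K$-theory and no trace methods.
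\end{abstract}

\tableofcontents

\section{Introduction}

Chromatic homotopy theory examines a spectrum one height at a time. At a fixed prime, height $n\geq 1$ is detected by the telescope $T(n)$ of a $v_n$-self map of a finite spectrum of type $n$, and height $0$ by $T(0)=H\bbQ$. A spectrum $X$ is \emph{$T(n)$-acyclic} if $T(n)\otimes X\simeq 0$, and a map is a \emph{$T(n)$-local equivalence} if its cofibre is $T(n)$-acyclic. A \emph{purity theorem} for an invariant of ring spectra says that its $T(n)$-localisation depends only on certain heights of the ring. The model is the theorem of Land--Mathew--Meier--Tamme for algebraic $\mathrm K$-theory \cite{LMMT24}.

Land \cite{Lan22} studied the chromatic behaviour of $\LL$-theory for discrete and connective rings. Levin \cite{Lev25} proved purity at $p=2$ for all $\Eone$-rings with anti-involution, and deduced that quadratic $\LL$-theory always vanishes in positive heights. The difficulty lies with nonconnective rings, which algebraic surgery does not reduce to their $\pi_0$. Since the vanishing holds with no hypothesis on the ring, one may ask the following.

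\begin{quest*}
Is there a reason for the vanishing which does not involve the ring at all?
\end{quest*}

We find such a reason in a relation between three forms over the sphere spectrum, and we obtain purity from it.

\subsection{Recollections}\label{sec:recollections}

We use the language of \cite{CDHI}. A Poincar\'e category $\calC$ has an underlying stable category $U\calC$, a duality $\mathrm D$, a space $\Pn(\calC)$ of Poincar\'e objects, and a Poincar\'e structure $\QF$. The latter sits in a natural fibre sequence
\begin{equation}\label{eq:linear}
\QF^q(x):=\map(x,\mathrm Dx)_{hC_2}\longrightarrow \QF(x)\longrightarrow \Lambda(x),
\end{equation}
whose third term is called the linear part.

\begin{defn}
We call $\calC$ \emph{homogeneous} if $\Lambda=0$. The \emph{quadratic $\LL$-theory} $\LL^q(\calC)$ of any Poincar\'e category $\calC$ is the $\LL$-theory of the homogeneous Poincar\'e category $(U\calC,\QF^q)$. For an $\Eone$-ring $A$ with anti-involution we put $\LL^q(A)=\LL^q(\Perf(A))$, using the duality given by the anti-involution.
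\end{defn}

We rely on the following foundational facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The category $\Catp$ of Poincar\'e categories is complete, cocomplete and closed symmetric monoidal. The functor $U\colon\Catp\to\Catex$ is symmetric monoidal and takes the internal mapping object $[\calC,\calD]$ to $\Fun^{\mathrm{ex}}(U\calC,U\calD)$. The unit $\one=(\Spf,\QF^u)$ corepresents $\Pn$. It consists of finite spectra with Spanier--Whitehead duality, and its linear part is $\Lambda(x)=\mathrm Dx$ \cite[\S\S4.1, 5.2, 6.1, 6.2]{CDHI}.

\item\label{F2} The hyperbolic functor $\Hyp$ is both left and right adjoint to $U$. The Poincar\'e category $\Hyp(\calE)$ is homogeneous, with underlying category $\calE\times\calE^\op$ and with duality exchanging the factors. Colimits of homogeneous Poincar\'e categories are homogeneous, since linear parts commute with colimits and left Kan extensions \cite[\S\S1.4, 2.2, 6.1, 7.2]{CDHI}.

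\item\label{F3} The group $\LL_0(\calC)$ is a quotient of the monoid $\pi_0\Pn(\calC)$, in which hyperbolic objects vanish and $[x,-q]=-[x,q]$. We have $\LL_j(\calC)=\LL_0(U\calC,\Sigma^{-j}\QF)$, and $\LL$ preserves filtered colimits. If $\calT\subseteq\calC$ is thick and closed under the duality, then $\LL(\calT)\to\LL(\calC)\to\LL(\calC/\calT)$ is a fibre sequence. Here $\calC/\calT$ is the cofibre in $\Catp$, and its underlying category is the Verdier quotient \cite[\S2.3]{CDHI}, \cite[\S\S1.1, 4.4]{CDHII}.

\item\label{F4} The functor $\LL\colon\Catp\to\mathrm{Sp}$ is lax symmetric monoidal \cite{CDHIV}. On $\LL_0$, products are given by tensor products of Poincar\'e objects \cite[\S7.5]{CDHI}. In particular $\LL_0(\one)$ acts on $\LL_0(\calC)$ through a natural pairing $\QF^u(z)\otimes\QF(x)\to\QF(z\otimes x)$.
\end{enumerate}

\subsection{Main Results}

Our aim is to prove the main theorem of \cite{Lev25}, which is Theorem A there as well.

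\begin{thmx}[Purity]\label{thm:A}
Let $p=2$, and let $A$ be any $\Eone$-ring with anti-involution.
\begin{enumerate}
\item The map $\LL^q(A)\to\LL^q(L_n^fA)$ is a $T(n)$-local equivalence for every $n\geq0$.
\item The map $\LL^q(A)\to\LL^q(L_{T(1)\oplus\cdots\oplus T(n)}A)$ is a $T(n)$-local equivalence for every $n\geq1$.
\end{enumerate}
\end{thmx}

It follows at once from two statements about arbitrary Poincar\'e categories.

\begin{thmx}[Vanishing]\label{thm:B}
Let $p=2$ and $n\geq1$. Then $\LL^q(\calC)$ is $T(n)$-acyclic for every Poincar\'e category $\calC$.
\end{thmx}

\begin{thmx}[Rational Invariance]\label{thm:C}
Let $f\colon\calC\to\calD$ be a Poincar\'e functor which induces rational equivalences on mapping spectra, and whose image generates $\calD$ as a thick subcategory. Then $\LL^q(\calC)\to\LL^q(\calD)$ is a rational equivalence.
\end{thmx}

The idea is as follows. In $\LL_0(\one)$ there is a relation
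\[
u=9+e,
\]
where $u$ is a form of rank one and $e$ is the negative definite $E_8$-form. Every homogeneous Poincar\'e category is a colimit of modules over certain commutative algebras $\calA_k$, one for each skeleton $\RP^k\subseteq\RP^\infty$. In $\calA_k$ the powers of $u$ take only finitely many values, because the positive stable stems are finite. On the other hand, $e$ comes from $\LL^q(\bbS)\simeq\LL^q(\bbZ)$, so it dies $T(n)$-locally. Hence $9^i=9^j$ for some $i\neq j$ in the $\Einf$-ring $L_{T(n)}\LL(\calA_k)$, and this forces that ring to vanish.

The only earlier proof of Theorem \ref{thm:A} known to us is Levin's, which adapts that of \cite{LMMT24}. It develops additive Poincar\'e categories and compares them with stable ones through \cite{HS21}. It then uses Land's theorem for connective rings, which rests on a formula of Harpaz--Nikolaus--Shah for normal $\LL$-theory, together with Karoubi $\LL$-theory and a Hermitian fracture square. Theorem \ref{thm:B}, for idempotent complete $\calC$, is deduced afterwards \cite[Theorem D]{Lev25}. We use none of these steps. Beyond \ref{F1}--\ref{F4} and classical facts, our inputs are Theorems \ref{thm:sphere} and \ref{thm:may} below. Levin's further no-redshift theorem, for Poincar\'e structures with a linear part, combines the quadratic case with \cite[Theorem 13]{Lan22}; we do not reprove that comparison.

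Several of our ideas are borrowed. Using May's nilpotence conjecture to turn a rational statement on $\pi_0$ into telescopic vanishing is the method of Clausen--Mathew--Naumann--Noel \cite{CMNN20}. Approximating homotopy orbits by skeleta of a classifying space is standard; see for instance \cite{MNN17}. The spectrum $\LL(\one)$ was computed by Weiss--Williams \cite{WW14}, although we need only one relation in it. That relation comes from the classical splitting of $E_8$ off the Picard lattice of a del Pezzo surface of degree one. Sums of four squares are a traditional way to bound torsion in Witt groups, and for discrete rings the invariance of $\LL[\frac12]$ under inverting primes goes back to Ranicki \cite[\S3.6]{Ran81}; see also \cite[Proposition 4]{Lan22}.

\begin{convs*}
Categories are $\infty$-categories, and Poincar\'e categories are small. Telescopes are taken at $p=2$, except in Remark \ref{rem:odd}. Depending on one's convention, $L_0^fA$ is $A[\frac12]$ or $A\otimes\bbQ$; our proof covers both. A Poincar\'e object of $\one$ and its classes in $\LL$-groups are denoted by the same letter.
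\end{convs*}

\section{Finite Approximations to Quadratic L-Theory}\label{sec:approx}

\subsection{The Hyperbolic Algebra}

Put $\calH=\Hyp(\Spf)$. Spanier--Whitehead duality identifies $U\calH$ with $\Spf\times\Spf$.

\begin{lem}\label{lem:action}
The Poincar\'e category $\calH$ is a commutative algebra in $\Catp$. It has a $C_2$-action by algebra maps which exchanges the two factors of $U\calH$.
\end{lem}

\begin{proof}
Since $U$ is symmetric monoidal, the adjunction $U\dashv\Hyp$ lifts to commutative algebras. This makes $\calH$ a commutative algebra, with unit object $(\bbS,\bbS)$. The two summands of the unit object split the algebra $U\calH$ as a product of two copies of the initial algebra $\Spf$. Therefore
\[
\Map_{\CAlg(\Catp)}(\calH,\calH)\simeq\Map_{\CAlg(\Catex)}(\Spf\times\Spf,\Spf)=\{\pr_1,\pr_2\}
\]
is discrete. The identity corresponds to $\pr_1$, and the other endomorphism $\tau$ satisfies $\pr_1\tau\simeq\pr_2$. As $\tau$ commutes with the duality, which exchanges the factors, also $\pr_2\tau\simeq\pr_1$. So $\tau$ exchanges the factors, and the endomorphism monoid of the algebra $\calH$ is the discrete group $C_2$.
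\end{proof}

For a Poincar\'e category $\calC$ we may now regard $\calH$ and $[\calH,\calC]$ as diagrams indexed by $BC_2=\RP^\infty$.

\begin{defn}
For $k\geq0$ we set
\[
\calA_k=\lim_{\RP^k}\calH\in\CAlg(\Catp)
\qquad\text{and}\qquad
\calC_k=\colim_{\RP^k}\,[\calH,\calC]\in\Catp .
\]
\end{defn}

\begin{prop}\label{prop:approx}
Each $\calC_k$ is a module over $\calA_k$. If $\calC$ is homogeneous, then $\colim_k\calC_k\simeq\calC$.
\end{prop}

\begin{proof}
The limit cone makes $\calH|_{\RP^k}$ a diagram of $\calA_k$-algebras, so $[\calH,\calC]|_{\RP^k}$ is a diagram of $\calA_k$-modules. Colimits of modules are computed in $\Catp$, which gives the first claim.

Restriction along the equivariant unit map $\one\to\calH$ gives a Poincar\'e functor
\[
\varphi\colon\colim_k\calC_k\simeq[\calH,\calC]_{hC_2}\longrightarrow\calC .
\]
The stable category $U[\calH,\calC]=\Fun^{\mathrm{ex}}(\Spf\times\Spf,U\calC)$ is the sum of two copies of $U\calC$ in $\Catex$. The action exchanges the summands, and restriction along the unit is the fold map. Since $U$ preserves colimits, $U\varphi$ is an equivalence. As $\varphi$ preserves dualities, it induces an equivalence on the first terms of \eqref{eq:linear}. It remains to see that its source is homogeneous. By \ref{F1} and \ref{F2} we have, naturally in $\calD$,
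\[
\Map(\calD,[\calH,\calC])\simeq\Map(\calH,[\calD,\calC])\simeq\Map(U\calD,U\calC)\simeq\Map(\calD,\Hyp(U\calC)).
\]
Thus $[\calH,\calC]\simeq\Hyp(U\calC)$ is homogeneous, and so are its homotopy orbits.
\end{proof}

The point of passing to a finite skeleton is the next lemma.

\begin{lem}\label{lem:finite}
Let $u$ be a Poincar\'e object of $\one$ with underlying spectrum $\bbS$. For each $k$ there are integers $i>j\geq0$ such that $u^i=u^j$ in $\LL_0(\calA_k)$.
\end{lem}

\begin{proof}
As $\Pn$ is corepresentable, $\Pn(\calA_k)\simeq\lim_{\RP^k}\Pn(\calH)$. By adjunction $\Pn(\calH)$ is the space of finite spectra, and the equivariant map $\Pn(\one)\to\Pn(\calH)$ takes underlying spectra. So the component $\BAut(\bbS)\subseteq\Pn(\calH)$ is preserved by $C_2$, and all tensor powers of $u$ land in
\[
\lim_{\RP^k}\BAut(\bbS)\subseteq\Pn(\calA_k).
\]
This is the space of sections of a fibration over a finite complex. The fibre is connected, and all its homotopy groups are finite by Serre's theorem. By induction over the cells, the space of sections has finitely many components. Two powers of $u$ therefore lie in the same component.
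\end{proof}

\subsection{Forms on the Sphere Spectrum}

Let $x$ be a finite sum of copies of $\bbS$, and put $V=\pi_0x$. A form $q\in\pi_0\QF^u(x)$ has an underlying symmetric bilinear form $b_q$ on $V$, and it is Poincar\'e exactly when $b_q$ is unimodular. It also has an image $\ell_q\in\pi_0\Lambda(x)=V^*$. Both invariants are additive in $q$ and natural in $x$. The unit form $q_1$ on $\bbS$ has $(b,\ell)=(1,1)$.

\begin{lem}\label{lem:forms}
The form $q$ is determined by $(b_q,\ell_q)$. If $\ell_q=0$, then $q$ lifts to $\pi_0\QF^q(x)$. Every pair $(b,0)$ with $b$ even is realised by a form.
\end{lem}

\begin{proof}
From \eqref{eq:linear} we get an exact sequence
\[
\pi_0\QF^q(x)=(V^*\otimes V^*)_{C_2}\longrightarrow\pi_0\QF^u(x)\xrightarrow{\ \ell\ }V^* .
\]
The first map followed by $q\mapsto b_q$ is the symmetrisation $\psi\mapsto\psi+\psi^t$. This is a bijection from $(V^*\otimes V^*)_{C_2}$ onto the even symmetric forms. All three claims follow.
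\end{proof}

From now on $u$ denotes the Poincar\'e form on $\bbS$ with $(b,\ell)=(1,3)$. It is obtained by subtracting the form with invariants $(2,0)$ from $3q_1$.

\begin{prop}\label{prop:relation}
There is a Poincar\'e form $e$ on $\bbS^{\oplus8}$ with $\ell_e=0$ such that $u=9+e$ in $\LL_0(\one)$.
\end{prop}

\begin{proof}
Let $q$ be the orthogonal sum of $u$ and eight copies of $-q_1$, so that its class is $u-8$. In the standard basis $v_0,\dots,v_8$ of $\bbZ^9$ we have
\[
b_q=\mathrm{diag}(1,-1,\dots,-1),\qquad \ell_q=(3,-1,\dots,-1).
\]
The vector $\kappa=3v_0+v_1+\dots+v_8$ satisfies $\ell_q=b_q(\kappa,-)$ and $b_q(\kappa,\kappa)=9-8=1$. Hence $\bbZ^9=\bbZ\kappa\oplus\kappa^\perp$. The first summand has invariants $(1,1)$. The second is unimodular, and $\ell_q$ vanishes on it. Realise this change of basis by an automorphism of $\bbS^{\oplus 9}$. By Lemma \ref{lem:forms}, $q$ becomes the orthogonal sum of $q_1$ and a Poincar\'e form $e$ with $\ell_e=0$. Thus $u-8=1+e$.
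\end{proof}

The lattice $\kappa^\perp$ is the negative definite $E_8$-lattice, but we will not need this.

\begin{cor}\label{cor:key}
For each $k$ there are an integer $N_k\neq0$ and a class $r_k\in\LL_0(\one)$ such that $N_k=r_ke$ in $\LL_0(\calA_k)$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:finite} we have $(9+e)^i=(9+e)^j$ in $\LL_0(\calA_k)$ for some $i>j$. Expand both sides and take $N_k=9^i-9^j$.
\end{proof}

\section{Applications to Chromatically Localised L-Theory}

In positive heights we need two known results. The first is the classical description of the quadratic $\LL$-theory of the sphere.

\begin{thm}\label{thm:sphere}
The map $\LL^q(\bbS)\to\LL^q(\bbZ)$ is an equivalence, and $\LL^q(\bbZ)_{(2)}$ is a generalised Eilenberg--Mac Lane spectrum. In particular $\LL^q(\bbS)=\LL^q(\one)$ is $T(n)$-acyclic for $n\geq1$.
\end{thm}

The first assertion is the algebraic $\pi$-$\pi$ theorem \cite[Corollary 1.2.33]{CDHIII}. The second is due to Taylor--Williams \cite{TW79}; see also \cite[\S3]{HLN21}. The other result we need is a form of May's nilpotence conjecture.

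\begin{thm}[Mathew--Naumann--Noel]\label{thm:may}
Let $R$ be an $\Einf$-ring such that some nonzero integer vanishes in $\pi_0R$. Then $R$ is $T(n)$-acyclic for all $n\geq1$.
\end{thm}

This is stated for $K(n)$ in \cite[Proposition 4.2]{MNN15}, and a $K(n)$-acyclic ring spectrum is $T(n)$-acyclic \cite[Lemma 2.3]{LMMT24}.

\begin{proof}[Proof Strategy]\let\qed\relax
Corollary \ref{cor:key} reduces both theorems to showing that $e$ acts trivially in a suitable sense.
\begin{enumerate}
\item In positive heights $e$ vanishes by Theorem \ref{thm:sphere}, and Theorem \ref{thm:may} finishes the argument.
\item In height $0$ we show that $8e$ annihilates the $\LL$-groups of a category of torsion objects. We then divide out the torsion objects.
\end{enumerate}
\end{proof}

We begin with the positive heights.

\begin{prop}\label{prop:acyclic}
The ring spectrum $\LL(\calA_k)$ is $T(n)$-acyclic for all $k\geq0$ and $n\geq1$.
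\end{prop}

\begin{proof}
By \ref{F4}, $R=L_{T(n)}\LL(\calA_k)$ is an $\Einf$-ring. The composite $\LL^q(\one)\to\LL(\one)\to R$ is null, since its source is $T(n)$-acyclic and its target is $T(n)$-local. The class $e$ lifts to $\LL^q_0(\one)$ by Lemma \ref{lem:forms}, so it vanishes in $\pi_0R$. By Corollary \ref{cor:key} the nonzero integer $N_k$ vanishes there too. Theorem \ref{thm:may} now shows that $R$, and hence $\LL(\calA_k)$, is $T(n)$-acyclic.
\end{proof}

We turn to height $0$. Call an object $x$ of a stable category \emph{torsion} if $\id_x$ has finite order. Equivalently, $\map(x,y)\otimes\bbQ=0$ for all $y$.

\begin{prop}\label{prop:torsion}
If $\calC$ is homogeneous and all its objects are torsion, then $\LL(\calC)\otimes\bbQ=0$.
\end{prop}

\begin{proof}
The hypotheses are preserved by shifting $\QF$, so it suffices to show that every class $\xi=[x,q]$ in $\LL_0(\calC)$ has finite order. By Proposition \ref{prop:approx}, $\xi$ lifts along the $\LL_0(\one)$-linear map $\LL_0(\calC_k)\to\LL_0(\calC)$ for some $k$. The source is a module over $\LL_0(\calA_k)$, so Corollary \ref{cor:key} gives $N_k\xi=r_ke\xi$. It is therefore enough to prove that $8e\xi=0$.

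The spectrum $\QF(x)=\map(x,\mathrm Dx)_{hC_2}$ is rationally trivial. Choose $m\geq2$ with $m\cdot\id_x=0$ and $mq=0$ in $\pi_0\QF(x)$. By Lagrange's theorem, $m-1$ is the norm of a quaternion with integer coefficients. Multiplication by this quaternion is an integral $4\times4$ matrix $M$ with
\[
M^tM=MM^t=(m-1)I .
\]
Let $\varepsilon$ be the orthogonal sum of four copies of $e$, and let $M$ act on its underlying spectrum $(\bbS^{\oplus8})^{\oplus4}$ as a block matrix. The forms $M^*\varepsilon$ and $(m-1)\varepsilon$ have the same bilinear form, and both have $\ell=0$. They agree by Lemma \ref{lem:forms}. Consequently
\[
(M\otimes\id_x)^*(\varepsilon\otimes q)=\varepsilon\otimes(m-1)q=-(\varepsilon\otimes q).
\]
The map $M\otimes\id_x$ is an equivalence, with inverse $-M^t\otimes\id_x$. Hence $4e\xi=-4e\xi$.
\end{proof}

The last lemma is a well-known consequence of the Ranicki--Rothenberg sequence. We give a direct proof, using an observation of Thomason \cite{Tho97}.

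\begin{lem}\label{lem:dense}
Let $\calC\subseteq\calD$ be a full stable subcategory of a Poincar\'e category, closed under the duality and carrying the restricted Poincar\'e structure. If every object of $\calD$ is a retract of an object of $\calC$, then $\LL(\calC)\to\LL(\calD)$ is an equivalence after inverting $2$.
\end{lem}

\begin{proof}
For $z\in\calD$ choose $z'$ with $z\oplus z'\in\calC$. The cofibre of the endomorphism $0\oplus\id_{z'}$ is $z\oplus\Sigma z$, so this object lies in $\calC$. Let $w\in\Pn(\one)$ be the orthogonal sum of two copies of $q_1$ and the hyperbolic form on $\Sigma\bbS\oplus\Sigma^{-1}\bbS$. Its class in $\LL_0(\one)$ is $2$, and
\[
w\otimes z\simeq(z\oplus\Sigma z)\oplus\Sigma^{-1}(z\oplus\Sigma z)\in\calC .
\]
Tensoring with $w$ thus defines a Poincar\'e functor $\calD\to\calC$. Both of its composites with the inclusion induce multiplication by $2$ on $\LL$-groups.
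\end{proof}

\subsection{Proofs of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We may assume that $\calC$ is homogeneous. By Proposition \ref{prop:approx} we have $\LL(\calC)\simeq\colim_k\LL(\calC_k)$, and $\LL(\calC_k)$ is a module over $\LL(\calA_k)$. Each term is therefore $T(n)$-acyclic by Proposition \ref{prop:acyclic}, and so is the colimit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We may assume that $\calC$ and $\calD$ are homogeneous. The torsion objects form a thick subcategory $\calC_\tors\subseteq\calC$ closed under the duality. The quotient $\calC_\bbQ=\calC/\calC_\tors$ is homogeneous by \ref{F2}. By \ref{F3} and Proposition \ref{prop:torsion}, the map $\LL(\calC)\to\LL(\calC_\bbQ)$ is a rational equivalence. The same holds for $\calD$.

For $y\in\calC$, the ind-object $y\otimes\bbQ$ is right orthogonal to $\calC_\tors$, and the cofibre of $y\to y\otimes\bbQ$ is a filtered colimit of the torsion objects $y/m$. Hence
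\[
\map_{\calC_\bbQ}(x,y)\simeq\map_\calC(x,y)\otimes\bbQ ,
\]
and likewise for $\calD$. By the hypotheses on $f$, the induced Poincar\'e functor $\calC_\bbQ\to\calD_\bbQ$ is fully faithful, and every object of $\calD_\bbQ$ is a retract of one in its image. Since both sides are homogeneous, the Poincar\'e structure of the source is restricted from that of the target. Lemma \ref{lem:dense} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $n\geq1$, the sources and targets of both maps are $T(n)$-acyclic by Theorem \ref{thm:B}. This leaves the case $n=0$ of (1). The map $A\to L_0^fA$ is a rational equivalence. By a thick subcategory argument in each variable, $\Perf(A)\to\Perf(L_0^fA)$ induces rational equivalences on all mapping spectra. Its image contains the generator $L_0^fA$, so Theorem \ref{thm:C} applies.
\end{proof}

\begin{rem}\label{rem:odd}
The assumption $p=2$ entered only through Theorem \ref{thm:sphere}. At an odd prime, $\LL^q(\bbZ)$ is $T(n)$-acyclic for $n\geq2$ \cite[Theorem 1]{Lan22}, so the same proof gives Theorem \ref{thm:B} for all primes when $n\geq2$.
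\end{rem}

\end{document}
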